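# A short proof of the Bad Santa theorem, with tight bounds for any number of streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bad Santa problem, $k$ streams of $n$ bits pass by once, and at least half of the bits in each stream are ones. An algorithm must query a 1 with certainty, using few queries in expectation. King, Phillips, Saia and Young proved that one stream costs $\Theta(\sqrt n)$ queries, and that $k+1$ streams cost between $\Omega(\log^{(2k)} n)$ and $O(\log^{(k)} n+k)$. We replace their four arguments by one sampling rule and one hard distribution, which for even $n$ is a random string or its complement. The proof is elementary and self-contained. It also determines the cost within an absolute constant for all $n$ and $k$, which closes the gap they left open.

## 1. The problem and the result

Fix $n\ge2$ and put $m=\lfloor n/2\rfloor$. A *stream* is a string of $n$ bits with at most $m$ zeros. An adversary, who knows the algorithm but not its coins, fixes $k$ streams. They are presented one after another, each from left to right. The algorithm may query a bit only as it passes, and it stops when it queries a 1.

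An algorithm is *correct* if on every input it queries a 1 with probability one. Let $V_k(n)$ be the least worst-case expected number of queries of a correct algorithm.

### Previous results

King, Phillips, Saia and Young [1, 2] introduced the problem as the basis of their energy-efficient broadcast protocols. Writing $\log^{(k)}$ for the $k$-fold logarithm, their theorem is

$$
V_1(n)=\Theta(\sqrt n),\qquad
\Omega(\log^{(2k)}n)\le V_{k+1}(n)\le O\big(\log^{(k)}(n/2)+k\big)\quad(k\ge1). \tag{1}
$$

In particular, $O(\log^* n)$ streams allow $O(\log^* n)$ queries. These are Theorems 1 and 2 of [1]. We count streams as in Theorems 7 and 8 of [1], where the multi-stream bounds are proved. Closing the gap in (1) is the first open problem in that paper. I know of no later simplification or improvement.

The proof in [1] has four parts:

- a one-stream algorithm;
- a different algorithm for the earlier streams when there are several;
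- a one-stream lower bound, using a mixture of $\sqrt n+1$ cases and the bounded-error form of Yao's principle;
- a multi-stream lower bound, using a second distribution on three intervals, a further case analysis, and induction.

### What is new

**Theorem.** *Let $x_1=\sqrt n$, and let $x_{k+1}>1$ be the solution of $x^x=x_k$. For all $n\ge2$ and $k\ge1$,*

$$\frac{x_k}{16}\le V_k(n)\le 7x_k .$$

The whole proof is in Sections 2 and 3. Each direction takes one short lemma and an induction, and one stream is simply the base case. No outside result is used.

Section 4 converts the bounds into iterated logarithms. It recovers all of (1) and sharpens the second part to

$$V_{k+1}(n)=\Theta\!\left(\frac{\ln^{(k)}n}{\ln^{(k+1)}n}\right)\qquad\text{uniformly for } k\ge1 \text{ with } \ln^{(k)}n\ge e .$$

It also shows that $\ln^* n$ streams allow fewer than 20 expected queries. Section 5 gives the application to broadcast and is not needed for the Theorem.

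Some ideas come from [1]. Sampling the first half of a stream before scanning the second is their one-stream algorithm, and our hard inputs are a symmetrised form of their one-stream hard inputs. The final averaging step is the easy direction of Yao's principle [3].

### The idea: the one-stream lower bound

Here is a complete proof that $V_1(n)=\Omega(\sqrt n)$. Let $n\ge4$ and $s=\lfloor\sqrt n/2\rfloor$. Place $m$ zeros uniformly at random among the first $m+s$ positions, and put ones everywhere else.

Fix the algorithm's coins. While it sees only zeros it can skip at most $m$ positions, since otherwise the skipped positions could hold all the ones of a stream. So its first $s$ planned queries lie among the first $m+s$ positions. The probability that any of them is a 1 is at most $s^2/(m+s)\le1/2$. The expected cost is therefore at least $s/2$.

Adding the complementary input makes this argument work for every $k$.

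## 2. The upper bound

To *scan* a set of positions means to query them from left to right, stopping at the first 1. The scan *misses* if all of them are 0.

**Lemma 1.** *For every real $x\ge1$ there is a random set whose scan, on any stream, makes at most $4x$ expected queries and misses with probability at most $x^{-x}/e$. If $x\ge\sqrt n$, it never misses.*

*Proof.* Put $q=\lceil x\rceil\le2x$. Call the first $m$ positions the first half, and the next $m$ positions the second half. Choose $q$ independent uniform positions in the first half. Independently, choose a uniform set of $\min(q^2,m)$ positions in the second half.

Let $p$ be the fraction of ones in the first half. There are at most $m$ zeros in all, so the fraction of zeros in the second half is at most $p$. We use the following inequality twice:

$$y(1-y)^q\le ye^{-qy}\le\frac1{eq}\qquad(0\le y\le1).$$

The scan reaches the second half with probability $(1-p)^q$. The sample there contains at most $pq^2$ zeros in expectation. So the expected number of queries is at most

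$$q+(1-p)^q\,pq^2+1\le q+\frac qe+1\le4x.$$

If $q^2\ge m$, the set has more than $m$ positions and cannot miss. Otherwise it misses with probability at most

$$(1-p)^q\,p^{q^2}=\big((1-p)p^q\big)^q\le(eq)^{-q}\le x^{-x}/e. \qquad\blacksquare$$

**Proof that $V_k(n)\le7x_k$.** Lemma 1 with $x=\sqrt n$ gives $V_1(n)\le4x_1$. Given $k+1$ streams, scan the first using Lemma 1 with $x=x_{k+1}$. After a miss, run the algorithm for the remaining $k$ streams. Since $x^x=x_k$, induction gives

$$V_{k+1}(n)\le4x+\frac{7x_k}{e\,x^x}=4x+\frac7e\le7x. \qquad\blacksquare$$

## 3. The lower bound

**Lemma 2.** *For every real $x$ with $4\le x\le\sqrt n$ there is a random stream on which the scan of any fixed set $S$ either*

1. *makes at least $x/16$ expected queries, or*
2. *misses with probability at least $x^{1-x}$.*

*Proof.* Put $s=\lfloor n/x\rfloor$ and $W=\{1,\dots,m+s\}$, so that $n/2\le|W|\le n$. Toss a fair coin to choose between two streams.

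- **A:** the zeros form a uniform $m$-subset of $W$, and all other bits are 1.
- **B:** the ones form a uniform $(n-m)$-subset of $W$, and all other bits are 0.

Let $j=|S\cap W|$.

Suppose $j\ge x/4$. In A, each position of $W$ is a 1 with probability $s/|W|\le2/x$. By the union bound, the first $\lceil x/4\rceil-1$ positions of $S$ are all 0 with probability at least $1/2$. The scan then makes at least $x/4$ queries. Its expected cost is at least $\frac12\cdot\frac12\cdot\frac x4=\frac x{16}$.

Suppose $j<x/4$. In B, all bits outside $W$ are 0, and $W$ contains at least $s-1$ zeros. Reveal the $j$ bits of $S\cap W$ one at a time. Given that the earlier ones are 0, each is 0 with probability at least

$$\frac{s-j}{n}\ge\frac{n/x-1-x/4}{n}\ge\frac1{2x},$$

because $1+x/4\le x/2\le n/(2x)$. So the scan misses with probability at least

$$\tfrac12(2x)^{-x/4}\ge x^{-1-x/2}\ge x^{1-x}. \qquad\blacksquare$$

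**Proof that $V_k(n)\ge x_k/16$.** A deterministic algorithm sees only zeros until it stops. It therefore scans fixed sets $S_1,\dots,S_k$ in turn. We construct, by induction on $k$, a random input on which every correct deterministic algorithm makes at least $x_k/16$ expected queries.

Put $x=x_k$. The sequence $(x_k)$ is decreasing, so $x\le\sqrt n$. If $x<4$, any input works, since at least one query is needed. Otherwise draw the first stream from Lemma 2. Draw the other $k-1$ streams, if there are any, independently of the first and according to the induction hypothesis.

If $S_1$ satisfies alternative 1, we are done. If not, $S_1$ misses on some stream. Correctness then forces $k\ge2$, and forces $(S_2,\dots,S_k)$ to be correct for $k-1$ streams. By independence, the expected cost is at least

$$x^{1-x}\cdot\frac{x_{k-1}}{16}=\frac x{16}.$$

This completes the induction.

There are finitely many inputs, so fixing the coins of a correct randomized algorithm almost surely gives a correct deterministic one. Averaging over the coins proves the lower bound, and with it the Theorem. $\blacksquare$

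**Remark.** The one-stream lower bounds in [1] tolerate a small error probability, and so does ours. Let $4\le x\le\sqrt n$, and suppose that on each stream a randomized scan misses with probability at most $\frac12x^{1-x}$. By Markov's inequality, its set satisfies alternative 2 with probability at most $1/2$. Its worst-case expected cost is therefore at least $x/32$.

## 4. The bounds as iterated logarithms

Put $L_0=n$ and $L_{k+1}=\ln L_k$. Let $\ln^*n$ be the least $k$ with $L_k\le1$.

**Corollary.** *If $k\ge1$ and $L_k\ge e$, then*

$$\frac{L_k}{32L_{k+1}}\le V_{k+1}(n)\le\frac{14L_k}{L_{k+1}}.$$

*From the first $k$ with $L_k\le e$ onward, $V_{k+1}(n)<20$. In particular, $V_{\ln^*n}(n)<20$.*

*Proof.* We claim that $\sqrt{L_k}\le x_{k+1}\le L_k$ for $k=0$, and for as long as $L_k\ge e$. The case $k=0$ is clear. The claim for $k-1$ gives

$$L_k/2\le x_{k+1}\ln x_{k+1}\le L_k, \tag{2}$$

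since the middle term equals $\ln x_k$. The function $y\ln y$ is increasing for $y\ge1$. For $L\ge e$ we have $\sqrt L\ln\sqrt L\le L/2$ and $L\ln L\ge L$. So (2) gives the claim for $k$.

Taking logarithms in the claim gives $L_{k+1}/2\le\ln x_{k+1}\le L_{k+1}$. Combining this with (2),

$$\frac{L_k}{2L_{k+1}}\le x_{k+1}\le\frac{2L_k}{L_{k+1}},$$

and the Theorem gives the first assertion.

At the first $k$ with $L_k\le e$, (2) gives $x_{k+1}\le e$; if that $k$ is 0, this bound is immediate. Later terms are smaller, and $7e<20$. $\blacksquare$

For $L_k\ge e$ we have $L_{k+1}\le L_k/L_{k+1}\le L_k$, and $k+1\le2k$ for $k\ge1$. So the Theorem and the Corollary contain all of (1). For two streams, for example, (1) places the cost between $\log\log n$ and $\log n$, and the true order is $\log n/\log\log n$.

## 5. Application to broadcast

### Model

The nodes are the points of $\mathbb Z^2$. A transmission reaches the listening nodes within $\ell_\infty$ distance $r$. Time is divided into frames of $n=(2r+1)^2$ slots, one for each residue class of $\mathbb Z^2$ modulo $2r+1$. A node may transmit only in its own slot, so there are no collisions.

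The source is a non-faulty node at the origin. Nodes know their coordinates and the starting time. The faulty nodes are fixed in advance, with at most $t$ in any $(2r+1)\times(2r+1)$ square. Fail-stop nodes are silent.

The fail-stop application in [1, Theorem 3] is stated for $t\le n/2$, and it cannot hold in that form. Deleting $r$ consecutive columns disconnects the grid, yet removes at most $r(2r+1)<n/2$ nodes from each square. We prove a version for $t\le r(2r+1)/2$. We do not claim the exact transmission counts stated in [1]. The two-hop paths in the proof follow Bhandari and Vaidya [4].

**Proposition.** *Let $k\ge1$ and $1\le b\le r$ be integers, and put $M=(r+1-b)(2r+1)$. Under fail-stop faults with $t\le M/2$, there is a protocol that always informs every non-faulty node at distance $d\ge1$ within $O(kn\lceil d/b\rceil)$ slots. Each node transmits $O(kr/b)$ times and is awake for $O(x_k+kr/b)$ slots in expectation.*

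*Proof.* The source first informs $[-r,r]^2$. We maintain a rectangle whose non-faulty nodes are informed, and push its four sides outward in turn, by $b$ each time. A push takes $k+1$ frames.

Consider the top side, and translate so that the top row is $y=0$. The *band* consists of the nodes in the rectangle's columns with $-r<y\le r$.

- In the first frame, band nodes with $y\le0$ transmit. Each band node $w$ with $y>0$ listens to the two nodes $w-(\pm r,r)$.
- In each of the next $k$ frames, all informed band nodes transmit.

Let $v$ be a non-faulty band node with $1\le y\le b$. After a horizontal translation and reflection, we may assume that the rectangle includes columns $-r,\dots,r$ and that $v\in[0,r]\times[1,b]$.

For each of the $M$ nodes $u\in[-r,r]\times[b-r,0]$, put $u'=u$ if its first coordinate is nonnegative, and $u'=u+(r,r)$ otherwise. Every $u'$ lies in $[0,r]\times[b-r,r]$, and so is within range of $v$. The sets $\{u,u'\}$ are pairwise disjoint and lie in $[-r,r]^2$. Hence at least $M/2$ of them contain no faulty node, and for each of these, $u'$ transmits in all $k$ frames.

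If $v$ is still uninformed, it treats the slots of the nodes $u'$ as $k$ streams of length $M\le n$ and runs the algorithm of Section 2. Additional transmissions can only end its scan sooner. Since $x_k$ increases with $n$, the node receives the message after listening to at most $7x_k$ slots in expectation.

Each node runs this search at most once and lies in the band during $O(r/b)$ pushes. A node at distance $d$ is covered after at most $4\lceil d/b\rceil$ pushes. $\blacksquare$

Two choices of parameters are of interest.

- With $b=k=1$, each node is awake for $O(\sqrt n)$ expected slots whenever $t\le r(2r+1)/2$.
- With $b=\lceil\varepsilon r\rceil$ for fixed $0<\varepsilon<1$, each node transmits $O(k)$ times and is awake for $O(x_k+k)$ expected slots whenever $t\le(1-\varepsilon)r(2r+1)/2$.

For Byzantine faults we follow [1]. First distribute a fingerprint of the message with the always-awake protocol of [4], which achieves reliable broadcast for $t<r(2r+1)/2$. Nodes then treat any string with the wrong fingerprint as silence. The proof above applies unchanged unless the adversary produces a different string with the same fingerprint. The cryptographic assumption of [1] is that this happens with negligible probability.
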